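# Specialization of wild covers and congruences between branch loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the covers of a pointed $p$-adic curve for which the orbits of a Sylow $p$-subgroup of the monodromy group have at most $p^n$ elements. We prove that their stable reductions, thicknesses included, depend only on the pointed curve modulo $p^{n+1/(p-1)}$. The degree, the genus and the reduction of the branch locus are arbitrary. We also prove a converse for the projective line with branch points in an unramified extension of $\mathbf Q_p$: the reduction types of these covers determine the cross-ratios modulo the same power of $p$.

## §0 Introduction

A cover of curves $\beta:Y\to X$ over a $p$-adic field is specified by a permutation representation of a surface group and by the pointed curve $(X,B)$, where $B$ is the branch locus. After a finite extension of the field, $\beta$ has a minimal semi-stable model in which the points of $\beta^{-1}(B)$ remain distinct. The special fiber of this model, with the thicknesses of its singular points, is the basic invariant of the cover at $p$. We ask how much of $(X,B)$ this invariant depends on.

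When $p$ does not divide the order of the monodromy group, Grothendieck's theory [G] shows that the stable reduction of $(X,B)$ and its thicknesses suffice. In the wild case there are detailed descriptions for particular groups. Raynaud [R] and Wewers [W] treat three-point covers with a Sylow $p$-subgroup of order $p$, Obus [O] treats cyclic Sylow subgroups, and Lehr [Le] and Matignon [Ma] treat $p$-cyclic covers. Zapponi [Z] describes the polynomial covers of degree $p$ whose branch points collide at most in pairs. He finds that their models are governed by the ramification data and the distances between the branch points.

At the other extreme lies the tempered fundamental group, which encodes the reduction graphs of all finite covers (Mochizuki [Mo]). Lepage [L1, L2] recovered from it the distances between the branch points and, for punctured Tate curves, the curve itself. Tsujimura [T] proved that it determines a hyperbolic curve of genus zero over $\overline{\mathbf Q}_p$ up to Galois conjugation. These theorems place no bound on the $p$-part of the monodromy. To our knowledge, it was not known what the covers detect when this part is bounded.

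Say that a cover has *depth at most $n$* if the orbits of a Sylow $p$-subgroup of its monodromy group have at most $p^n$ elements. This holds if the degree is less than $p^{n+1}$, or if $p^{n+1}$ does not divide the order of the group. Our first result (Theorem 5.1) is a specialization theorem for arbitrary groups. Two pointed curves which are congruent modulo $p^{n+1/(p-1)}$ have the same covers, and corresponding covers of depth at most $n$ have isomorphic stable reductions with equal thicknesses.

Our second result (Theorem 7.2) is a converse in genus zero, for branch points in an unramified field. Together the two results give an exact criterion (Corollary 7.3). For $n\ge1$, two branch loci with good reduction, defined over $W(\overline{\mathbf F}_p)$, give the same reduction types in every Hurwitz space of depth at most $n$ **if and only if** they are congruent modulo $p^{n+1}$. The converse compares covers of the same topological type, so it does not contain Tsujimura's theorem, which starts from an abstract group isomorphism. We do not prove a converse in higher genus or for ramified branch points.

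For the first theorem, we join the two curves by a family obtained by formal patching and lift the patching maps to the cover. The estimate which allows this is the one behind the Dwork–Robba bound for the radius of convergence of algebraic functions [DR]; compare also [Z, Lemma 3.1]. For the converse, we construct a cyclic cover of degree $p^n$ of an auxiliary polynomial cover, which splits over almost a whole residue disc. Moving one branch point destroys this splitting. The use of splitting radii of such torsors, and of linear relations among their equations, goes back to Lepage [L1, L2]. The new ingredient is an integral approximation statement (Proposition 6.2) which loses no power of $p$.

## §1 Some notation and basic facts

Let $k$ be an algebraically closed field of characteristic $p$ and $K$ a finite extension of the fraction field of $W(k)$. We denote by $R$ its valuation ring, by $\mathfrak p$ the maximal ideal and by $v$ the valuation with $v(p)=1$. We enlarge $K$ whenever necessary. We fix $n\ge1$ and a primitive $p$-th root of unity $\zeta_p$, and put
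$$\pi=\zeta_p-1,\qquad \varpi=p^n\pi,\qquad u=v(\varpi)=n+\frac1{p-1}.$$

A *pointed curve* $(X,B)$ is a smooth projective connected curve of genus $g$ with an ordered set $B$ of $r$ points, where $2g-2+r>0$. Its stable model is denoted by $\mathcal X$. A *cover* of $(X,B)$ is a finite morphism $\beta:Y\to X$ of smooth projective connected curves over $\overline K$, étale outside $B$.

A *semi-stable model* of $\beta$ is a finite morphism $\mathcal C\to\mathcal D$ between semi-stable models of $(Y,\beta^{-1}(B))$ and $(X,B)$ which extends $\beta$. The marked points are required to specialize to distinct smooth points. A singular point with local equation $st=a$ has *thickness* $v(a)$. We use three known facts.

1. After a finite extension there is a unique minimal semi-stable model, and it commutes with extensions of discrete valuation rings. This is [Li, Theorem 0.2], applied to the two stable pointed models. A model fails to be minimal exactly when some components of $\mathcal D_k$, together with those above them, can be blown down leaving a semi-stable model. Minimality can therefore be read on the geometric special fiber.

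2. In characteristic zero, isomorphism classes of covers of given degree form a finite étale cover $\mathcal H$ of the moduli stack $\mathcal M_{g,r}$, the *Hurwitz space*. Two covers have the same *topological type* if they lie on the same connected component of $\mathcal H$ over $\overline K$. They then have the same monodromy group and the same depth.

3. For a family of pointed curves over a connected normal scheme $T$ of characteristic zero, a specialization of geometric points gives an equivalence between the covers of the two fibers [G, XIII]. It preserves topological types and matches the two fibers of any family of covers over $T$. An extension of algebraically closed fields also gives an equivalence.

The *stable reduction* of $\beta$ is the special fiber $\mathcal C_k\to\mathcal D_k$ of its minimal model, with the marked points and their ramification indices. The *reduction type* is its combinatorial part. It consists of the two intersection graphs, the genera of the components and the thicknesses. For each marked point of $\mathcal C$, it also records its component, its image in $B$ and its ramification index.

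## §2 Congruent pointed curves

**2.1 Definition.** Two pointed curves are *congruent modulo $\varpi$* if there is an isomorphism $\iota$ between their stable pointed models over $R/\varpi$ which lifts, on a Zariski neighbourhood of each singular point, to an isomorphism of the formal completions.

On smooth affine open sets such lifts always exist, and near a marked point they can be chosen to respect the marked section. For curves with good reduction, congruence therefore just means isomorphism modulo $\varpi$. In genus zero there is a simple criterion for every type of reduction.

**2.2 Lemma.** *Let $B=\{\infty,\lambda_1,\dots,\lambda_{r-1}\}$ and $B'=\{\infty,\lambda_1',\dots,\lambda_{r-1}'\}$. If*
$$\frac{\lambda_i'-\lambda_j'}{\lambda_i-\lambda_j}\in1+\varpi R\qquad\text{for all } i\ne j,$$
*then $(\mathbf P^1,B)$ and $(\mathbf P^1,B')$ are congruent modulo $\varpi$.*

*Proof.* The components of the stable model correspond to the smallest closed discs $D$ containing two given points $\lambda_i,\lambda_j$. The component of $D$ has coordinate $(x-\lambda_i)/\delta$, where $\lambda_i\in D$ and $|\delta|$ is the radius of $D$. By hypothesis, $B$ and $B'$ have the same tree of discs.

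Let $\tau_i$ be the translation by $\lambda_i'-\lambda_i$. If $\lambda_i,\lambda_j\in D$, then $\tau_i$ and $\tau_j$ carry $D$ to the corresponding disc for $B'$, and they differ by an element of $\varpi\delta R$. They thus agree modulo $\varpi$ on the component of $D$.

Near the singular point joining $D$ to a smaller disc $D_1$, any $\tau_i$ with $\lambda_i\in D_1$ gives an isomorphism of formal pointed curves. Near the marked point $\lambda_i$ we use $\tau_i$, and near $\infty$ any of the translations. These local isomorphisms glue modulo $\varpi$. ∎

## §3 Lifting automorphisms close to the identity

The depth enters the first theorem only through the following remark.

**3.1 Lemma.** *Let $\mathcal C\to\mathcal D$ be a semi-stable model of a cover of depth at most $n$. Every component of $\mathcal C_k$ has inseparable degree at most $p^n$ over its image.*

*Proof.* Let $I$ be the inertia group of a valuation of the Galois closure lying above the given component. The inseparable degree, multiplied by the ramification index of the valuation, is the size of an orbit of $I$ on the sheets. The Sylow $p$-subgroup $P$ of $I$ is normal, so the $p$-part of this size is the size of an orbit of $P$. It is therefore at most $p^n$. ∎

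Let $A$ be the ring of a smooth affine formal curve over $R$. A *coordinate* is an element $y\in A$ such that $dy$ vanishes nowhere. Then $A$ is formally étale over $R\langle y\rangle$, so there is a unique Taylor homomorphism
$$A\to A[[\varepsilon]],\qquad f\mapsto\sum_{i\ge0}\partial_i(f)\,\varepsilon^i,$$
with $\partial_0=\mathrm{id}$ and $y\mapsto y+\varepsilon$. The operators $\partial_i$ are $R$-linear and satisfy $i\,\partial_i=\partial_{i-1}\partial_1$.

**3.2 Lemma.** *Let $\operatorname{Spf}A'\to\operatorname{Spf}A$ be a finite surjective morphism of smooth affine formal curves over $R$. Suppose that its reduction has inseparable degree at most $p^n$ on every component. After removing finitely many closed points of $\operatorname{Spf}A$, and the points above them, the following holds. Every $R[[z]]$-automorphism $\theta$ of $A[[z]]$ congruent to the identity modulo $\varpi z$ extends to an automorphism of $A'[[z]]$ congruent to the identity modulo $\pi z$.*

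*Proof.* We may work with one component of each curve, and assume that there are coordinates $t\in A$ and $y\in A'$. The operators $\partial_i$ refer to $y$.

Let $p^j\le p^n$ be the inseparable degree. The reduction of $t$ is $\tau^{p^j}$, where $\tau$ is a separating function on the reduction of $\operatorname{Spf}A'$. Hence $\partial_{p^j}t$ reduces to $(\partial_1\tau)^{p^j}\ne0$. Since
$$p^j\,\partial_{p^j}t=\partial_{p^j-1}(\partial_1t),$$
the element $\partial_1t$ is nonzero. After removing finitely many points, it is the product of a unit and a constant $c\in R$. The same identity gives $v(c)\le j\le n$. Moreover $i\,\partial_it=\partial_{i-1}(\partial_1t)\in cA'$ for all $i\ge1$. Thus
$$\frac{p^n}{\partial_1t}\in A'\qquad\text{and}\qquad\frac{i\,\partial_it}{\partial_1t}\in A'.$$

Write $\theta(t)=t+\varpi zh$ with $h\in A[[z]]$. We look for $e\in zA'[[z]]$ such that
$$\sum_{i\ge1}\partial_i(t)(\pi e)^i=\varpi zh.$$
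After division by $\pi\,\partial_1t$, this equation reads
$$e+\sum_{i\ge2}\frac{i\,\partial_it}{\partial_1t}\cdot\frac{\pi^{i-1}}{i}\,e^i=\frac{p^n}{\partial_1t}\,zh .$$
We have $v(i)\le(i-1)/(p-1)$, so all coefficients on the left lie in $A'$. Formal inversion of the left-hand side gives a solution $e\in zA'[[z]]$.

For $f\in A'$ put $\tilde\theta(f)=\sum_i\partial_i(f)(\pi e)^i$, and put $\tilde\theta(z)=z$. This defines an automorphism of $A'[[z]]$ congruent to the identity modulo $\pi z$. Its restriction to $A$ agrees with $\theta$ on $t$ and modulo $z$. As $A$ is formally étale over $R\langle t\rangle$, the two maps coincide on $A$. ∎

## §4 Deformation of a semi-stable model

Let $\mathcal X$ be a stable pointed curve over $R$. Choose a finite set $S$ of closed points of $\mathcal X_k$ which contains the singular and the marked points. Take it large enough that $U=\mathcal X_k-S$ is affine and that the formal completion of $\mathcal X$ has a coordinate $t$ on $U$. For $s\in S$, let $U_s$ be an open neighbourhood of $s$ containing no other point of $S$. Put $V_s=U_s-\{s\}$, and let $A_s$ be the ring of the formal completion on $V_s$.

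Let $\Lambda$ be $R$, $R\langle z\rangle$ or $R[[z]]$, the last with its $(\mathfrak p,z)$-adic topology. Suppose we are given $\Lambda$-automorphisms $\theta_s$ of $A_s\widehat\otimes\Lambda$, congruent to the identity modulo $\mathfrak p$. We can then *reglue* the constant formal curve over $\Lambda$, attaching its part over $U_s$ to its part over $U$ by means of $\theta_s$. Since $U_s\cap U_{s'}\subset U$ for $s\neq s'$, this determines the gluing on these intersections, and there is no cocycle condition to check.

The result does not change if the $U_s$ are shrunk. By Grothendieck's existence theorem [EGA, §5], applied with the ample sheaf $\omega(B)$, it comes from a stable pointed curve $\mathcal X^\theta$ over $\Lambda$. This curve is smooth over $\Lambda[1/p]$.

Let $L_0$ be the completion of the fraction field of $R[[z]]$ at the prime ideal $\mathfrak pR[[z]]$. It is discretely valued, with residue field $k((z))$.

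**4.1 Proposition.** *Suppose that $\Lambda=R[[z]]$ and that each $\theta_s$ is congruent to the identity modulo $\varpi z$. Let $\beta$ be a cover of $(X,B)$ of depth at most $n$, with minimal model $\mathcal C\to\mathcal D$ over $R$. Then:*

1. *The cover $\beta$ is the fiber at $z=0$ of a family of covers of $\mathcal X^\theta$ over $R[[z]][1/p]$.*
2. *The fiber of this family over $L_0$ has a minimal model with special fiber $(\mathcal C_k\to\mathcal D_k)\otimes k((z))$, with the same thicknesses and ramification indices as for $\beta$.*

*Proof.* The model $\mathcal D$ dominates $\mathcal X$. Shrink the $U_s$ so that $\mathcal D\to\mathcal X$ is an isomorphism above each $V_s$ and $\mathcal C$ is smooth above $V_s$. By Lemmas 3.1 and 3.2, after a further shrinking, $\theta_s$ lifts to an automorphism $\tilde\theta_s$ of the part of $\mathcal C\widehat\otimes R[[z]]$ above $V_s$. This lift is congruent to the identity modulo $\pi z$.

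Reglue $\mathcal D$ by the $\theta_s$ and $\mathcal C$ by the $\tilde\theta_s$, using the preimages of $U$ and of the $U_s$. The morphisms glue, because $\tilde\theta_s$ extends $\theta_s$. The marked sections are unaffected, because they lie above $S$. Proper formal curves over a complete local ring are algebraizable, so we obtain morphisms of pointed curves
$$\mathcal C^\theta\to\mathcal D^\theta\to\mathcal X^\theta$$
over $R[[z]]$. Modulo $\pi z$, this diagram is the constant one. Its formal completion is constant above each of the open sets $U$ and $U_s$.

This local triviality shows that $\mathcal C^\theta\to\mathcal D^\theta$ is a finite morphism of semi-stable pointed curves. It also shows that, after inverting $p$, the curves are smooth, the second morphism is an isomorphism, and the first is étale outside the marked sections, with unchanged ramification indices along them. Indeed, each of these properties is expressed by the vanishing of coherent sheaves up to a power of $p$. By properness, it can be checked on the formal completions. This proves (1).

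Now extend scalars to the valuation ring of $L_0$. We obtain a semi-stable model with special fiber $(\mathcal C_k\to\mathcal D_k)\otimes k((z))$. It is minimal by fact 1 of §1.

Finally, consider the singular subscheme of $\mathcal C^\theta$ or $\mathcal D^\theta$ over $R[[z]]$, defined by the first Fitting ideal of the differentials. By local triviality, a singular point with equation $st=a$ contributes the subscheme $\operatorname{Spec}R[[z]]/(a)$. Its thickness over $L_0$ is therefore still $v(a)$. ∎

## §5 The specialization theorem

**5.1 Theorem.** *Let $(X,B)$ and $(X',B')$ be pointed curves which are congruent modulo $\varpi$, where $v(\varpi)=n+\frac1{p-1}$. There is an equivalence $\beta\mapsto\beta'$ between their categories of covers with the following properties.*

1. *The covers $\beta$ and $\beta'$ have the same topological type.*
2. *If $\beta$ has depth at most $n$, the stable reductions of $\beta$ and $\beta'$ are isomorphic, by an isomorphism which preserves all thicknesses.*

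*Proof.* Choose $S$ as in §4. The isomorphism $\iota$ of Definition 2.1 lifts over $U$, and over each $U_s$ if these are small enough. On $V_s$ the two lifts differ by an automorphism $\theta_s$ of $A_s$ congruent to the identity modulo $\varpi$. Thus $\mathcal X'=\mathcal X^\theta$.

Write $\theta_s(t)=t+\varpi h_s$. Using Taylor coefficients with respect to $t$, define an automorphism of $A_s\langle z\rangle$ by
$$\Theta_s(f)=\sum_i\partial_i(f)\,(z\varpi h_s)^i\qquad(f\in A_s).$$
It specializes to the identity at $z=0$ and to $\theta_s$ at $z=1$. The curve $\mathcal X^\Theta$ over $R\langle z\rangle$ therefore has fibers $\mathcal X$ at $0$ and $\mathcal X'$ at $1$.

For $a\in\{0,1\}$, the automorphism $\Theta_s$ is congruent to its value at $z=a$ modulo $\varpi(z-a)$. Over $R[[z-a]]$, the curve $\mathcal X^\Theta$ is thus obtained from its fiber at $a$ by a regluing to which Proposition 4.1 applies.

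Let $L$ be the completion of the fraction field of $R\langle z\rangle$ at $\mathfrak p$, and let $L_a$ be the analogous field for $R[[z-a]]$. Each $L_a$ is an extension of the valued field $L$. Fix embeddings $\overline K\subset\overline L\subset\overline L_a$. Apply fact 3 of §1 over $R[[z-a]]\otimes_R\overline K$. It gives an equivalence $\sigma_a$ from the covers of the fiber at $a$ to the covers of $\mathcal X^\Theta\otimes\overline L$. Put
$$\beta'=\sigma_1^{-1}\sigma_0(\beta).$$
This defines an equivalence satisfying (1).

Suppose that $\beta$ has depth at most $n$. Then so does $\beta'$. Over $\overline L_0$, the cover $\sigma_0(\beta)$ is the generic fiber of the family which Proposition 4.1 attaches to $\beta$. Over $\overline L_1$, the same cover is the generic fiber of the family attached to $\beta'$.

Minimal models commute with extension of the base. Hence the stable reductions of $\beta$ and $\beta'$ both become isomorphic to that of $\sigma_0(\beta)$ over an extension of $k$, compatibly with thicknesses. The isomorphisms between them with this compatibility form a nonempty scheme locally of finite type over $k$. Since $k$ is algebraically closed, this scheme has a $k$-point. ∎

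**5.2 Corollary.** *Let $B$ and $B'$ be as in Lemma 2.2. In each topological type of depth at most $n$, the covers of $(\mathbf P^1,B)$ and of $(\mathbf P^1,B')$ have the same stable reductions and thicknesses, with the same multiplicities. This applies in particular to all covers of degree less than $p^{n+1}$.*

*Proof.* Combine Lemma 2.2 and Theorem 5.1. ∎

## §6 Units on an auxiliary polynomial cover

We now prepare the converse. Put $W=W(\overline{\mathbf F}_p)\subset R$ and $W_q=W(\mathbf F_q)$, and let $F$ be the Frobenius automorphism. For $m$ prime to $p$, let $\mu_m\subset W$ be the group of $m$-th roots of unity.

**6.1 Lemma.** *Let $q_0>M$ be a power of $p$, and put $q=q_0^4$ and $m=(q-1)/(q_0-1)$. Suppose we are given $T_i\in W_q$ for each integer $i$ prime to $p$ with $1\le i\le M$. Then there are $\nu_\eta\in\mathbf Z_p$, for $\eta\in\mu_m$, such that $\sum_\eta\nu_\eta\eta^i=T_i$ for all these $i$.*

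*Proof.* Write $q=p^\delta$ and let $\eta_0$ generate $\mu_m$. Suppose that $\eta_0^{ip^e}=\eta_0^{i'}$ for two of our indices and some $e$ modulo $\delta$. Interchanging $i$ and $i'$ if necessary, we may assume that $0\le e\le\delta/2$. Then $ip^e$ and $i'$ are positive, congruent modulo $m$, and at most $Mq_0^2<m$. They are therefore equal, so $e=0$ and $i=i'$.

It follows that the reductions of the $\eta_0^i$ have degree $\delta$ over $\mathbf F_p$ and distinct minimal polynomials. By the Chinese remainder theorem, the map
$$\mathbf Z_p[\mu_m]\to\prod_iW_q,\qquad\eta\mapsto(\eta^i)_i,$$
is surjective modulo $p$. Hence it is surjective. ∎

For $\ell$ and $m$ prime to $p$, consider the polynomial
$$f(w)=(w^m+1)^\ell .$$
It is branched only above $0$, $1$ and $\infty$. Its monodromy group lies in $\mathbf Z/m\wr\mathbf Z/\ell$, so it has order prime to $p$. The nonzero roots of $f(w)=1$ are the $m$-th roots of the units $\zeta-1$, for $\zeta\in\mu_\ell-\{1\}$. They all lie in $W$.

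**6.2 Proposition.** *Let $\lambda\in W^*$ and $N,M\ge1$. There exist integers $\ell,m$ prime to $p$, an element $\alpha\in W$ with $f(\alpha)=\lambda$, and a product*
$$G(t)=\prod_{f(c)=1,\ c\ne0}(1-ct)^{\nu_c},\qquad\nu_c\in\mathbf Z,$$
*such that*
$$(1-\alpha t)\,G(t)\equiv1\pmod{(p^N,\,t^{M+1})}.$$

*Proof.* Choose $\ell\ge M+2$ prime to $p$, and choose $\mu\in W$ with $\mu^\ell=\lambda$ and $\mu\not\equiv1\pmod p$. Let $q_0\ge p^N$ be a power of $p$ such that $\ell$ divides $q_0-1$ and $\mu\in W_{q_0}+p^NW$. Then $q_0>M$. Define $q$ and $m$ as in Lemma 6.1. Note that $m\equiv1\pmod{p^N}$.

Write a unit $b\in W_{q_0}$ as the product of a root of unity and a principal unit. The $m$-th roots of the first factor lie in $\mu_{q-1}$. The principal $m$-th root of the second factor is congruent to that factor modulo $p^N$. So, modulo $p^N$, the $m$-th roots of $b$ are the elements $\kappa b$, where $\kappa$ runs through a coset of $\mu_m$ in $\mu_{q-1}$.

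Let $\alpha$ be an $m$-th root of $\mu-1$. Then $f(\alpha)=\lambda$ and $\alpha\in W_q+p^NW$. Similarly, the roots $c$ are congruent modulo $p^N$ to the elements $\kappa(\zeta-1)$. Here $\zeta\in\mu_\ell-\{1\}$, and $\kappa$ runs through a coset of $\mu_m$ which depends on $\zeta$.

It suffices to show that the elements $1-\kappa(\zeta-1)t$ generate the finite $p$-group
$$1+t\,(W_q/p^N)[t]\pmod{t^{M+1}} .$$
In a finite $p$-group we may use exponents in $\mathbf Z_p$. Filtering by powers of $t$, we are reduced to the following claim: for $1\le j\le M$ and $a\in W_q$, there are $\nu_{\kappa,\zeta}\in\mathbf Z_p$ such that
$$\prod_{\kappa,\zeta}\bigl(1-\kappa(\zeta-1)t\bigr)^{\nu_{\kappa,\zeta}}\equiv1-at^j\pmod{t^{j+1}}.$$
The logarithm of the product is $-\sum_is_it^i/i$, where
$$s_i=\sum_{\kappa,\zeta}\nu_{\kappa,\zeta}\,\kappa^i(\zeta-1)^i .$$
We must therefore arrange that $s_i=0$ for $i<j$ and that $s_j=ja$.

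Write $j=j_0p^h$ with $j_0$ prime to $p$. There are at least $j+1$ elements $\zeta$, and they are distinct modulo $p$. Their Vandermonde determinant is a unit, so there are $b_\zeta\in W_q$ such that
$$\sum_\zeta b_\zeta P(\zeta)=(-1)^{j-1}a\,P'(0)$$
for every polynomial $P$ of degree at most $j$.

Lemma 6.1 applies equally to a coset of $\mu_m$ in $\mu_{q-1}$. For each $\zeta$, use it to choose the $\nu_{\kappa,\zeta}$ so that, for $i\le M$ prime to $p$,
$$\sum_\kappa\nu_{\kappa,\zeta}\,\kappa^i=\begin{cases}F^{-h}(b_\zeta)&\text{if } i=j_0,\\0&\text{otherwise.}\end{cases}$$
Since $F(\kappa)=\kappa^p$, we have $s_i=0$ for all $i\le M$ not of the form $j_0p^e$. For $0\le e\le h$ we obtain
$$F^{h-e}(s_{j_0p^e})=\sum_\zeta b_\zeta\,\bigl(\zeta^{p^{h-e}}-1\bigr)^{j_0p^e}.$$
The polynomial $(T^{p^{h-e}}-1)^{j_0p^e}$ has degree $j$. Its derivative at $0$ vanishes if $e<h$, and equals $(-1)^{j-1}j$ if $e=h$. Hence $s_{j_0p^e}=0$ for $e<h$, and $s_j=ja$. This proves the claim. ∎

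## §7 Recovering the branch locus from the reduction types

In this section $X=\mathbf P^1$, and analytic spaces are Berkovich spaces over the completion of $\overline K$. We use the following standard fact, which expresses the radius of convergence of the binomial series.

$(*)$ *The preimage of the open disc $v(T-1)>\tau$ under $y\mapsto T=y^{p^n}$ has $p^n$ connected components if and only if $\tau\ge u$. In that case, $T$ has an analytic $p^n$-th root on the disc.*

### a) Splitting over a disc

Choose three points of $B$, and let $x$ be the coordinate which sends them to $0,1,\infty$. For a cover $\beta$ and $\rho>0$, let $h_\rho(\beta)$ be the number of connected components of the preimage of the open disc $v(x)<-\rho$ around $\infty$.

**7.1 Lemma.** *The number $h_\rho(\beta)$ depends only on $\rho$ and on the reduction type of $\beta$.*

*Proof.* Let $\Gamma$ be the intersection graph of $\mathcal C_k$, with the thicknesses as edge lengths and a half-line for each marked point. It is a skeleton of $Y^{\rm an}-\beta^{-1}(B)$. The retraction onto $\Gamma$ is continuous and has connected fibers.

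We apply the slope formula [BPR, §5] to $x\circ\beta$, whose zeros and poles are marked points. The function $\phi=v(x\circ\beta)$ factors through the retraction and is affine on each edge and half-line. Its outgoing slopes sum to zero at every vertex. Its slope on the half-line of a marked point $P$ is the order of $x\circ\beta$ at $P$.

These orders are part of the reduction type. By the maximum principle, they determine $\phi$ up to a constant. The constant is fixed by the condition that $\phi$ vanish on the half-lines above $1$. Finally, $h_\rho(\beta)$ is the number of components of the subset $\phi<-\rho$ of $\Gamma$. ∎

### b) The test covers

Suppose that $B\subset\mathbf P^1(W[1/p])$, and select four of its points. After reordering them, we may assume that they are $0,1,\infty,\lambda$ with $\lambda\in W^*$. Fix a real number $\epsilon$ with $0<\epsilon<u$. Apply Proposition 6.2 with $N=n+2$ and $M\ge u/\epsilon$. This gives $f$, $\alpha$ and $G$. Put $d=\deg f$.

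Let $B'$ be any ordered set of $r$ points, and let the corresponding four points be $0,1,\infty,\lambda'$. For a root $\alpha'$ of $f(w)=\lambda'$, define a cover $\beta_{\alpha'}$ by
$$x=f(w),\qquad y^{p^n}=(1-\alpha't)\,G(t),\qquad t=1/w.$$
The right-hand side of the second equation has a simple zero at $w=\alpha'$, so the curve is connected. Its other zeros and poles lie above $x=1$. Hence $\beta_{\alpha'}$ is a cover of $(\mathbf P^1,B')$.

The monodromy group of $f$ has order prime to $p$. A $p$-subgroup of the monodromy group of $\beta_{\alpha'}$ therefore preserves each fiber of the map to the $w$-line. So $\beta_{\alpha'}$ has depth at most $n$.

The pairs $(B',\alpha')$ form a finite étale cover of $\mathcal M_{0,r}$, and the above equations map it to the Hurwitz space over $\mathcal M_{0,r}$. The image is open and closed. Consequently, *every cover with the topological type of $\beta_\alpha$ is of the form $\beta_{\alpha'}$.*

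### c) Their splitting

The polynomial $f$ is monic with integral coefficients. The preimage of the disc $v(x)<-d\epsilon$ in the $w$-line is therefore the disc $v(t)>\epsilon$. On this disc, the function $E=(1-\alpha t)G(t)$ satisfies
$$v(E-1)\ge\min\bigl(N,(M+1)v(t)\bigr)>u .$$
By $(*)$, it is the $p^n$-th power of an analytic unit. The function $s=t/(1-\alpha t)$ is another coordinate on the disc, with $v(s)=v(t)$, and
$$(1-\alpha't)\,G(t)=E\cdot\bigl(1+(\alpha-\alpha')s\bigr).$$
Above this disc, the cover is thus given by $y^{p^n}=1+(\alpha-\alpha')s$. Applying $(*)$ again, we find
$$h_{d\epsilon}(\beta_{\alpha'})=p^n\quad\Longleftrightarrow\quad v(\alpha-\alpha')\ge u-\epsilon. \tag{$**$}$$
This includes the case $\alpha'=\alpha$, where the cover splits.

**7.2 Theorem.** *Let $B$ and $B'$ be ordered sets of $r$ points of $\mathbf P^1(K)$, with $B\subset\mathbf P^1(W[1/p])$. Suppose that for each cover of $(\mathbf P^1,B)$ of depth at most $n$ there is a cover of $(\mathbf P^1,B')$ with the same topological type and the same reduction type. Then corresponding cross-ratios of $B$ and $B'$ have the same image in $\mathbf P^1(R/\varpi)$.*

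*Proof.* Reordering four points changes their cross-ratio by an element of $\mathrm{PGL}_2(\mathbf Z)$, so it suffices to treat $\lambda$ and $\lambda'$ as in b). Apply the hypothesis to $\beta_\alpha$. By b), the resulting cover of $(\mathbf P^1,B')$ is some $\beta_{\alpha'}$. Lemma 7.1 gives
$$h_{d\epsilon}(\beta_{\alpha'})=h_{d\epsilon}(\beta_\alpha)=p^n.$$
By $(**)$, we have $v(\alpha-\alpha')\ge u-\epsilon>0$. Hence $\alpha'$ is integral, and
$$v(\lambda-\lambda')=v\bigl(f(\alpha)-f(\alpha')\bigr)\ge u-\epsilon .$$
Since $\epsilon$ is arbitrarily small, $v(\lambda-\lambda')\ge u$. ∎

**7.3 Corollary.** *Let $B=\{\infty,0,1,\lambda_1,\dots,\lambda_{r-3}\}$, where the $\lambda_i$ lie in $W$ and the points of $B$ are distinct modulo $p$. Let $B'=\{\infty,0,1,\lambda_1',\dots,\lambda_{r-3}'\}$ be any set of $r$ points of $\mathbf P^1(\overline K)$. For $n\ge1$, the following conditions are equivalent.*

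1. *For all $i$, we have $v(\lambda_i-\lambda_i')\ge n+\frac1{p-1}$.*
2. *In every topological type of depth at most $n$, the covers of $(\mathbf P^1,B)$ and of $(\mathbf P^1,B')$ correspond bijectively, with isomorphic stable reductions and equal thicknesses.*
3. *In every topological type of depth at most $n$, each reduction type which occurs for $B$ also occurs for $B'$.*

*If the $\lambda_i'$ also lie in $W$, condition (1) means that $\lambda_i\equiv\lambda_i'\pmod{p^{n+1}}$ for all $i$.*

*Proof.* Theorem 5.1 shows that (1) implies (2), and (2) clearly implies (3). Theorem 7.2 shows that (3) implies (1). The last assertion holds because $v$ takes integer values on $W$. ∎

The exponent in Theorem 5.1 is therefore optimal for every $p$ and $n$, and at every unramified configuration of at least four points with good reduction.

## §8 Two examples

First take $p=2$ and $n=1$, so that $\varpi=-4$. A hyperelliptic curve $y^2=\prod(x-\lambda_i)$ is a cover of depth one, determined by its branch points. By Corollary 5.2, its stable reduction and its thicknesses do not change if the roots are moved so that each difference $\lambda_i-\lambda_j$ is multiplied by an element of $1+4R$. This holds in every genus and for every configuration of roots.

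Now let $p$ be odd, and consider the cover
$$y^p=\frac{(x-1)(x-\lambda)}{x^2}=1-(1+\lambda)t+\lambda t^2,\qquad t=1/x,$$
where $v(1+\lambda)>0$. The set $B=\{0,1,\infty,\lambda\}$ has good reduction, so the distances between its points do not depend on $\lambda$.

The right-hand side maps the disc $v(t)>\rho$ onto the disc $v(T-1)>\tau$, where
$$\tau=\min\bigl(v(1+\lambda)+\rho,\ 2\rho\bigr).$$
This map has degree at most $2<p$. By $(*)$, the cover splits over the first disc exactly when $\tau\ge p/(p-1)$. By Lemma 7.1, its reduction type determines
$$\min\Bigl(v(1+\lambda),\ \frac p{2(p-1)}\Bigr).$$

Thus the distances between branch points do not determine the reduction type even in degree $p$, once the covers are not polynomial. This cover measures the distance from $\lambda$ to $-1$ up to half of the precision $p/(p-1)$. The test covers of §7 approach the full precision by pushing the term in $t^2$ to arbitrarily high order. By Theorem 5.1, no cover of depth one can exceed it.

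## References

[BPR] M. Baker, S. Payne, J. Rabinoff, *On the structure of nonarchimedean analytic curves*, Contemp. Math. 605 (2013); arXiv:1404.0279.

[DR] B. Dwork, P. Robba, *On natural radii of $p$-adic convergence*, Trans. Amer. Math. Soc. 256 (1979).

[EGA] A. Grothendieck, *Éléments de géométrie algébrique III*, première partie, Publ. Math. IHÉS 11 (1961).

[G] A. Grothendieck, *Revêtements étales et groupe fondamental* (SGA 1), Lecture Notes in Math. 224 (1971).

[Le] C. Lehr, *Reduction of $p$-cyclic covers of the projective line*, Manuscripta Math. 106 (2001).

[L1] E. Lepage, *Tempered fundamental group and metric graph of a Mumford curve*, Publ. RIMS 46 (2010), 849–897.

[L2] E. Lepage, *Resolution of nonsingularities for Mumford curves*, Publ. RIMS 49 (2013), 861–891.

[Li] Q. Liu, *Stable reduction of finite covers of curves*, Compositio Math. 142 (2006); arXiv:math/0412075.

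[Ma] M. Matignon, *Vers un algorithme pour la réduction stable des revêtements $p$-cycliques de la droite projective sur un corps $p$-adique*, Math. Ann. 325 (2003).

[Mo] S. Mochizuki, *Semi-graphs of anabelioids*, Publ. RIMS 42 (2006).

[O] A. Obus, *Vanishing cycles and wild monodromy*, Int. Math. Res. Not. (2012); arXiv:0910.0676.

[R] M. Raynaud, *Spécialisation des revêtements en caractéristique $p>0$*, Ann. Sci. École Norm. Sup. 32 (1999).

[T] S. Tsujimura, *On the tempered fundamental groups of hyperbolic curves of genus 0 over $\overline{\mathbf Q}_p$*, RIMS preprint 1937 (2021).

[W] S. Wewers, *Three point covers with bad reduction*, J. Amer. Math. Soc. 16 (2003).

[Z] L. Zapponi, *Specialization of polynomial covers of prime degree*, arXiv:math/0210132.
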